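# A ping-pong proof of the perfect kernel theorem for generalized Baumslag–Solitar groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bontemps computed the perfect kernel of the space of subgroups of a non-amenable generalized Baumslag–Solitar group, and partitioned it into pieces on which conjugation is highly topologically transitive. We give a short, self-contained proof of these results. The pieces are the level sets of a minimal index, and transitivity follows from one ping-pong argument in the Bass–Serre tree.

## 1. Introduction

A *generalized Baumslag–Solitar (GBS) group* is a group $\Gamma$ acting on a tree $T$ without inversion, with finite quotient, and with infinite cyclic vertex and edge stabilizers. After passing to an invariant subtree with the fewest vertex orbits, we assume that the action is *minimal*, meaning that it has no proper invariant subtree.

The space $\mathrm{Sub}(\Gamma)\subseteq\{0,1\}^\Gamma$ of subgroups carries the conjugation action. Its *perfect kernel* $\mathcal K(\Gamma)$ is its largest closed subset without isolated points. An action is *highly topologically transitive* if, for all non-empty open sets $U_1,\dots,U_r,V_1,\dots,V_r$, some group element $\gamma$ satisfies $\gamma\cdot U_i\cap V_i\ne\emptyset$ for all $i$.

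For a finite non-empty set $F$ of edges of $T$, let $\Gamma_F$ be its pointwise stabilizer. For $\Lambda\le\Gamma$ define
$$\mathrm{ph}(\Lambda)=\min_F\,[\Gamma_F:\Lambda\cap\Gamma_F]\in\{1,2,\dots,\infty\}.$$
Let $\mathcal Q$ be the set of finite values of $\mathrm{ph}$, and put $\mathcal K_P=\mathcal K(\Gamma)\cap\mathrm{ph}^{-1}(P)$. Unimodularity is recalled in Section 2.

**Theorem** (Bontemps [B1]). *Let $\Gamma$ be a non-amenable GBS group.*

1. *$\mathcal K(\Gamma)$ is the set of subgroups $\Lambda$ such that $\Lambda\backslash T$ is infinite. If $\Gamma$ is not unimodular, these are the subgroups of infinite index. If $\Gamma$ is unimodular and $C$ is an infinite cyclic normal subgroup, these are the subgroups whose image in $\Gamma/C$ has infinite index.*
2. *The set $\mathcal Q$ is infinite. Every piece of the partition $\mathcal K(\Gamma)=\mathcal K_\infty\sqcup\bigsqcup_{P\in\mathcal Q}\mathcal K_P$ is non-empty and invariant under conjugation, and $\Gamma$ acts highly topologically transitively on it.*
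3. *The piece $\mathcal K_\infty$ is closed. For $P\in\mathcal Q$, the piece $\mathcal K_P$ is open in $\mathcal K(\Gamma)$, and it is closed if and only if $\Gamma$ is unimodular.*

In [B1] the pieces are defined by an arithmetic function called the *phenotype*. Section 6 checks that they are the same pieces as ours.

### Previous work

For Baumslag–Solitar groups, the perfect kernel, the phenotype and topological transitivity are due to Carderi, Gaboriau, Le Maître and Stalder [CGLS]. High topological transitivity for these groups is due to Gaboriau, Le Maître and Stalder [GLS].

The proof of the general theorem in [B1] develops a theory of partial actions and labelled graphs, together with $p$-adic lemmas about the phenotype. It merges partial actions by induction on the graph of groups, through a long case analysis. It also needs lemmas on reduced words, and a second case analysis for the perfect kernel. The sequel [B3] extends this machinery to stabilizers $\mathbb Z^d$, where it obtains the perfect kernel and topological transitivity. We know of no proof of the full theorem other than that of [B1].

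For actions with small stabilizers, such as acylindrical ones, Azuelos and Gaboriau [AG] and Hull, Minasyan and Osin [HMO] prove transitivity by combining one subgroup with a distant conjugate of another. We follow that strategy. Bontemps [B2] extended the mixing theorem of [HMO] to the piece $\mathcal K_\infty$ of $\mathrm{BS}(m,n)$, and to all pieces when $|m|=|n|$. She also showed that mixing can fail on the other pieces, so the conjugating element has to be chosen with care.

### What is new

The contribution of this paper is the proof. It rests on three observations.

- The phenotype is, up to relabelling, the minimal index $\mathrm{ph}$. Its invariance under conjugation is then immediate.
- Finitely many finitely generated subgroups in the same piece have *equal* stabilizers of a suitable half-tree.
- If we conjugate by a power of a suitable commutator, the stabilizers still match, and ordinary ping-pong applies.

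The transitivity argument uses no partial actions, no prime factorizations and no induction on the graph of groups. It treats all groups and all pieces in the same way, and the computation of the perfect kernel follows from it. It also shows that the commutator subgroup $\Gamma'=[\Gamma,\Gamma]$ already acts highly topologically transitively on each piece.

We use the following textbook facts.

- A group acting on a tree with finite quotient and finitely generated vertex stabilizers is finitely generated [S, I.5].
- A tree automorphism without inversion either fixes a vertex, or is *hyperbolic* and preserves a unique line, its axis. Finitely many pairwise intersecting subtrees have a common vertex (the Helly property) [S, I.6].
- A locally finite tree is compactified by its ends.
- In a Polish space, a closed set with countable complement and no isolated points is the perfect kernel [K, Theorem 6.4].

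## 2. Preliminaries

From now on $\Gamma$ is non-amenable. Put
$$\mathcal X=\{\Lambda\le\Gamma:\Lambda\backslash T\text{ is infinite}\},\qquad \mathcal X_P=\mathcal X\cap\mathrm{ph}^{-1}(P).$$
The set $\mathcal X$ is stable under conjugation and under passing to subgroups. Fix an edge $e$, an endpoint $o$ of $e$, and a generator $a$ of $\Gamma_e$.

**The tree.** Edge stabilizers have finite index in the adjacent vertex stabilizers, so $T$ is locally finite. Hence all vertex and edge stabilizers are commensurable, and every $\Gamma_F$ is infinite cyclic.

A subgroup fixing an end is metabelian. Indeed, translation towards that end is a homomorphism to $\mathbb Z$ whose kernel is an increasing union of cyclic groups. Being non-amenable, $\Gamma$ therefore fixes no vertex, fixes no end and preserves no line. By minimality, $T$ has no leaves.

Subtrees are non-empty and are identified with their vertex sets. Removing an edge leaves two *half-trees* $H$ and $H^c$, the *sides* of the edge. The setwise stabilizer $\Gamma_H=\Gamma_{H^c}$ is the stabilizer of that edge. Since $T$ has no leaves, every half-tree contains balls of arbitrarily large radius. Thus:

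$$\text{if some $\Lambda$-orbit of vertices misses a half-tree, then }\Lambda\in\mathcal X.\tag{1}$$

As $\Gamma\notin\mathcal X$ and $T$ is not a line, every half-tree contains a vertex of degree at least $3$. So every half-tree contains two disjoint half-trees.

**The modular homomorphism.** For $g\in\Gamma$ there are non-zero integers $m,n$ with $ga^mg^{-1}=a^n$. Setting $\Delta(g)=n/m$ defines a homomorphism $\Gamma\to\mathbb Q^*$. The group is *unimodular* if $\Delta(\Gamma)\subseteq\{\pm1\}$.

**The function ph.** It is invariant under conjugation, because $g\Gamma_Fg^{-1}=\Gamma_{gF}$. The index $[\Gamma_F:\Lambda\cap\Gamma_F]$ does not increase when $F$ grows, so it equals $\mathrm{ph}(\Lambda)$ for all sufficiently large $F$. A subgroup of a cyclic group is determined by its index. Therefore

$$\mathrm{ph}(\Lambda)=\mathrm{ph}(M)\iff\Lambda\cap\Gamma_F=M\cap\Gamma_F\ \text{ for some }F.\tag{2}$$

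The equality on the right persists when $F$ grows.

## 3. Five lemmas on half-trees

The first lemma is a tree version of the flipping and double skewering lemmas of Caprace and Sageev [CS].

**Lemma 1.** *If $A$ and $B$ are disjoint half-trees, there is a commutator $g$ with $gA^c\subseteq B$. In particular, for every half-tree $H$ there is $g\in\Gamma'$ with $gH^c\subseteq H$.*

*Proof.* Suppose that the translates of $A^c$ pairwise intersect. By the Helly property and compactness, their closures in $T\cup\partial T$ have a non-empty intersection, which is $\Gamma$-invariant. It contains no vertex, by minimality. It does not contain two ends, since it would then contain the line joining them. So it is a single fixed end, which is impossible.

Hence some $s\in\Gamma$ satisfies $sA^c\cap A^c=\emptyset$, which gives $s^{\pm1}A^c\subseteq A\subseteq B^c$. Likewise some $t\in\Gamma$ satisfies $t^{\pm1}B^c\subseteq B\subseteq A^c$. Take $g=tst^{-1}s^{-1}$. For the last assertion, choose $A$ and $B$ inside $H$. ∎

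**Lemma 2.** *Let $g\in\Gamma'$ and let $Y$ be a half-tree. If $x\in\Gamma$ stabilizes $Y$ and $gY$, then $x$ commutes with $g$.*

*Proof.* Since $\Delta(g)=1$, the element $g$ commutes with a non-trivial power of $a$. By commensurability it commutes with $x^m$ for some $m\ne0$. Thus $x$ and $g^{-1}xg$ have the same $m$-th power. Both lie in $\Gamma_Y\cong\mathbb Z$, so they are equal. ∎

**Lemma 3.** *For every half-tree $H$ and every edge $f$, there is a half-tree $H'\subseteq H$ with $\Gamma_H\cap\Gamma_{H'}\le\Gamma_f$.*

*Proof.* Some side $B$ of $f$ is contained in $H$ or in $H^c$. In the first case take $H'=B$. In the second, choose $g\in\Gamma'$ with $gH^c\subseteq H$, and put
$$H'=gB\subseteq gH^c\subseteq H.$$
An element $x\in\Gamma_H\cap\Gamma_{H'}$ fixes the edge of $gH^c$, because this edge lies between those of $H$ and $H'$. So $x$ stabilizes $H$ and $gH$. By Lemma 2 it commutes with $g$, and hence stabilizes $g^{-1}H'=B$. ∎

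**Lemma 4.** *Let $\Lambda\le\Gamma$ preserve a subtree $S$.*

(a) *Let $Y$ be a half-tree disjoint from $S$. If $\lambda\in\Lambda$ and $\lambda Y\cap Y\ne\emptyset$, then $\lambda Y=Y$. In particular, if $\lambda$ stabilizes a half-tree contained in $Y$, then it stabilizes $Y$.*

(b) *Suppose that $o\in S\ne T$ and that $\Lambda$ has finitely many orbits on $S$. Then every half-tree $H$ not containing $o$ contains a half-tree disjoint from $S$.*

*Proof.* (a) Let $y$ be the vertex of $Y$ nearest to $S$. Then $Y$ consists of the vertices whose geodesic to $S$ passes through $y$, and likewise for $\lambda Y$ and $\lambda y$. If $Y$ meets $\lambda Y$, then one geodesic to $S$ contains both $y$ and $\lambda y$. These vertices are at the same distance from $S$, so they are equal.

(b) The distance to $T\setminus S$ is $\Lambda$-invariant, hence bounded on $S$. Since $H$ contains arbitrarily large balls, there is a vertex $v\in H\setminus S$. The vertices whose geodesic to $o$ passes through $v$ form the required half-tree. ∎

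The last lemma is the classical Klein–Maskit ping-pong argument [M, Chapter VII].

**Lemma 5.** *Let $Y$ be a half-tree. Suppose that $\Lambda$ preserves a subtree $S\subseteq Y^c$, that $M$ preserves a subtree contained in $Y$, and that $\Lambda\cap\Gamma_Y=M\cap\Gamma_Y$. Then every $x\in\langle\Lambda,M\rangle\setminus\Lambda$ satisfies $xS\subseteq\Lambda Y$ and $xS\cap S=\emptyset$.*

*Proof.* Let $Z=\Lambda\cap\Gamma_Y=M\cap\Gamma_Y$. By Lemma 4(a), elements of $\Lambda\setminus Z$ send $Y$ into $Y^c$, and elements of $M\setminus Z$ send $Y^c$ into $Y$.

Write $x=\lambda_0\mu_1\lambda_1\cdots\mu_n\lambda_n$ with $\lambda_j\in\Lambda$, $\mu_j\in M$ and $n$ minimal. Then $n\ge1$. Since $Z\le\Lambda\cap M$, minimality implies that none of $\mu_1,\dots,\mu_n,\lambda_1,\dots,\lambda_{n-1}$ lies in $Z$. Starting from $\lambda_nS=S\subseteq Y^c$, we obtain $xS\subseteq\lambda_0Y$. Finally, $\lambda_0Y\cap S=\lambda_0(Y\cap S)=\emptyset$. ∎

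## 4. Transitivity

**Proposition 6.** *For $1\le i\le r$, let $U_i$ and $V_i$ be non-empty relatively open subsets of $\mathcal X_{P_i}$. There are $\gamma\in\Gamma'$ and subgroups $L_i\in U_i$ such that $\gamma^{-1}L_i\gamma\in V_i$ for all $i$.*

*Proof.* **Step 1: invariant subtrees.** Pick $\Lambda_i\in U_i$ and $M_i\in V_i$. Choose a finite set $\Omega\subseteq\Gamma$ such that every member of $\mathcal X_{P_i}$ agreeing with $\Lambda_i$ on $\Omega$ lies in $U_i$, and likewise for $M_i$ and $V_i$.

Replace each of the $2r$ subgroups by the subgroup generated by its intersection with $\Omega\cup\Gamma_e$. This does not change that intersection. By (2) it does not change $\mathrm{ph}$, so we still have $\Lambda_i\in U_i$ and $M_i\in V_i$.

Let $D$ be a finite subtree containing $o$ and $\Omega o$, and put $S_i=\Lambda_iD$ and $R_i=M_iD$. Every $x\in\Omega\cup\Gamma_e$ satisfies $xo\in xD\cap D$. Such elements generate our subgroups, so $S_i$ and $R_i$ are subtrees. They are proper because $\Lambda_i,M_i\in\mathcal X$. We have the following criterion:

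$$\text{if }\Lambda_i\le L\in\mathcal X\text{ and }xS_i\cap S_i=\emptyset\text{ for all }x\in L\setminus\Lambda_i,\text{ then }L\in U_i.\tag{3}$$

Indeed, such an $L$ agrees with $\Lambda_i$ on $\Omega\cup\Gamma_e$. So it lies in $\mathcal X_{P_i}$ by (2), and hence in $U_i$. The same criterion holds for $M_i$, $R_i$ and $V_i$.

**Step 2: a half-tree with matching stabilizers.** Start with the side of $e$ not containing $o$, and apply Lemma 4(b) to each of the $2r$ subtrees in turn. This gives a half-tree $H_0$ disjoint from all the $S_i$ and $R_i$.

By (2) there is a set of edges $F=\{f_1,\dots,f_m\}$ with $\Lambda_i\cap\Gamma_F=M_i\cap\Gamma_F$ for all $i$. Lemma 3 gives half-trees
$$H_0\supseteq H_1\supseteq\dots\supseteq H_m=:H\qquad\text{with}\qquad\Gamma_{H_{j-1}}\cap\Gamma_{H_j}\le\Gamma_{f_j}.$$
By Lemma 4(a), an element of $\Lambda_i$ or $M_i$ that stabilizes $H$ stabilizes every $H_j$, and so lies in $\Gamma_F$. Hence
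$$\Lambda_i\cap\Gamma_H=M_i\cap\Gamma_H\quad\text{for all }i.\tag{4}$$

**Step 3: the conjugating element.** Choose disjoint half-trees $A,B\subseteq H$. By Lemma 1 there is $g\in\Gamma'$ with $gA^c\subseteq B$. Put $B_n=g^nB$ for $n\in\mathbb Z$. Since $gB\subseteq B$ and $g^{-1}B^c\subseteq A$, we have
$$B_2\subseteq B_1\subseteq B_0\subseteq H,\qquad B_{-2}^c\subseteq B_{-1}^c\subseteq H,\qquad H^c\subseteq B_{-1}\setminus B_0.\tag{5}$$
Set
$$\gamma=g^4,\qquad L_i=\langle\Lambda_i,\gamma M_i\gamma^{-1}\rangle.$$

**Step 4: ping-pong.** Fix $i$ and drop it from the notation. Let $Z$ consist of the elements of the group (4) that commute with $g$ and stabilize every $B_n$.

An element of $\Lambda$ stabilizing $B_2$ also stabilizes $B_1$ and $H$, by Lemma 4(a). It then commutes with $g$ by Lemma 2, so it lies in $Z$. The same reasoning applies to $M$ and the half-trees $B_{-2}^c\subseteq B_{-1}^c\subseteq H$. Thus
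$$\Lambda\cap\Gamma_{B_2}=Z=M\cap\Gamma_{B_{-2}}.$$
Since $\gamma$ centralizes $Z$ and sends $B_{-2}$ to $B_2$, we also have $\gamma M\gamma^{-1}\cap\Gamma_{B_2}=Z$. Moreover $S\subseteq B_2^c$ and $\gamma R\subseteq\gamma B_{-2}=B_2$.

So Lemma 5 applies to $\Lambda$ and $\gamma M\gamma^{-1}$ with $Y=B_2$. It also applies with the two groups exchanged and $Y=B_2^c$. It gives
$$xS\cap S=\emptyset\ \text{ for }x\in L\setminus\Lambda,\qquad xR\cap R=\emptyset\ \text{ for }x\in\gamma^{-1}L\gamma\setminus M.$$
By (3), it only remains to show that $L\in\mathcal X$.

Lemma 5 also gives $Lo\subseteq S\cup\Lambda B_2$. The subtree $S$ misses $B_1$. If $\lambda\in\Lambda$ and $\lambda B_2$ meets $B_1$, then $\lambda$ stabilizes $B_1$ and $B_0$ by Lemma 4(a). It then commutes with $g$, so $\lambda B_2=B_2$. Therefore $Lo$ misses $B_1\setminus B_2$, which contains the half-tree $g^2H^c$ by (5). By (1), $L\in\mathcal X$. ∎

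## 5. Proof of the Theorem

### The perfect kernel is $\mathcal X$

If $\Lambda\notin\mathcal X$, then $\Lambda$ is finitely generated, and the subgroups containing it form an open set disjoint from $\mathcal X$. So $\mathcal X$ is closed and has countable complement.

Next, $\mathcal X_P$ has at least two points for every $P\in\mathcal Q\cup\{\infty\}$. To see this, choose $\Lambda$ with $\mathrm{ph}(\Lambda)=P$; for $P=\infty$ the trivial group will do. Take $g$ and $B$ as in Step 3, for any half-tree $H$, and let $f$ be the edge of $B$. By (5) we have $gB\subsetneq B$, so no non-zero power of $g$ fixes $f$. As $T$ is locally finite, $g$ is hyperbolic.

By Lemma 2, $g$ centralizes $E=\Lambda\cap\Gamma_{\{f,gf\}}$. The groups $E$ and $E\langle g\rangle$ are distinct, and both meet $\Gamma_{\{f,gf\}}$ in $E$. By (2), $\mathrm{ph}$ takes the value $P$ on both. Both preserve the axis of $g$, which is a proper subtree, so both lie in $\mathcal X$ by (1).

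Now suppose that a point $M\in\mathcal X_P$ were isolated in $\mathcal X$. Proposition 6, applied to $U_1=U_2=V_1=\{M\}$ and $V_2=\mathcal X_P\setminus\{M\}$, would give an element that both fixes and moves $M$. So $\mathcal X$ has no isolated points. Therefore $\mathcal K(\Gamma)=\mathcal X$ and $\mathcal K_P=\mathcal X_P$.

### Part 2

We have shown that the pieces are non-empty and invariant, and Proposition 6 gives high topological transitivity. It remains to show that $\mathcal Q$ is infinite.

The indices $[\Gamma_v:\Gamma_f]$, for $v$ an endpoint of an edge $f$, take finitely many values. Let $p$ be a prime dividing none of them, and let $F$ be the edge set of a finite subtree containing $e$. Adding an edge $f$ at a vertex $v$ of this subtree shrinks $\Gamma_F$ by an index dividing $[\Gamma_v:\Gamma_f]$. By induction, $[\Gamma_e:\Gamma_F]$ is prime to $p$ for every such $F$. Hence $\mathrm{ph}(\langle a^p\rangle)=p$, and $\mathcal Q$ contains all but finitely many primes.

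### Part 1

Let $N$ be the kernel of the action on $T$. We first recall why *$\Gamma$ is unimodular if and only if $N\ne1$* (see [L, §2]).

Every infinite cyclic normal subgroup lies in $N$. Indeed, its generator is not hyperbolic, since the axis would be $\Gamma$-invariant. So its fixed vertices form an invariant subtree, which must be $T$. If $\Gamma$ is unimodular, then some $\langle a^m\rangle\neq1$ is normalized by each member of a finite generating set, so $N\ne1$. Conversely, if $N=\langle a^m\rangle\ne1$, then normality of $N$ gives $\Delta(\Gamma)\subseteq\{\pm1\}$.

The tree $T$ is locally finite and lies within bounded distance of the $\Gamma$-orbit of $e$. So $\Lambda\backslash T$ is finite if and only if $\Lambda\backslash\Gamma/\langle a\rangle$ is finite.

Suppose that $C$ is an infinite cyclic normal subgroup. Then $C\le N$ has finite index in $\langle a\rangle$. So $\Lambda\backslash T$ is finite exactly when $\Lambda\backslash\Gamma/C$ is finite, that is, when the image of $\Lambda$ in $\Gamma/C$ has finite index.

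Suppose instead that $\Gamma$ is not unimodular. Subgroups of finite index clearly lie outside $\mathcal X$. Conversely, let $\Lambda\notin\mathcal X$, so that $a$ has a finite number $k$ of orbits on $\Lambda\backslash\Gamma$. The conjugates of $\langle a\rangle$ are commensurable, so these orbits are all finite or all infinite. If they were infinite, $a^m$ would have exactly $k|m|$ orbits for each $m\neq0$. Conjugate elements have equally many orbits, so $ga^mg^{-1}=a^n$ would force $|m|=|n|$, and $\Gamma$ would be unimodular. Hence the orbits are finite, and $\Lambda$ has finite index.

### Part 3

For $n\ge1$, the set $\{\Lambda:\Lambda\cap\langle a\rangle=\langle a^n\rangle\}$ is clopen, and $\mathrm{ph}$ is constant and finite on it. All remaining subgroups have $\mathrm{ph}=\infty$. So $\mathcal K_P$ is open in $\mathcal K(\Gamma)$ for $P\in\mathcal Q$, and $\mathcal K_\infty$ is closed.

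Let $P\in\mathcal Q$. If $\Gamma$ is unimodular, then $N$ has finite index in $\Gamma_e$, so $\Gamma_F=N$ for all sufficiently large $F$. Thus $\mathrm{ph}(\Lambda)=[N:\Lambda\cap N]$. As $N$ is cyclic, the condition $\mathrm{ph}(\Lambda)=P$ is clopen.

If $\Gamma$ is not unimodular, then $N=1$. Take $\Lambda\in\mathcal K_P$ and finite sets $F_1\subseteq F_2\subseteq\cdots$ exhausting the edges of $T$. The subgroups $\Lambda\cap\Gamma_{F_n}$ lie in $\mathcal K_P$ by (2). They converge to the trivial group, which lies in $\mathcal K_\infty$. So $\mathcal K_P$ is not closed. This completes the proof of the Theorem. ∎

## 6. Comparison with the arithmetic phenotype

This section is not needed for the Theorem. It shows that our partition is exactly that of [B1].

Let $T$ be the Bass–Serre tree of a reduced graph of groups, as in [B1]; such a tree is minimal. Let $b$ generate $\Gamma_o$, and put $n=[\langle b\rangle:\Lambda\cap\langle b\rangle]$. If $n=\infty$, then both $\mathrm{ph}(\Lambda)$ and the phenotype $\mathrm{Ph}(\Lambda)$ of [B1] are infinite. Assume that $n<\infty$.

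Consider edge paths $c=(f_1,\dots,f_r)$ starting at $o$, with $r\ge1$ and backtracking allowed. They project onto all the edge paths of $\Gamma\backslash T$ starting at the image of $o$. Let $k_j$ and $l_j$ be the indices of $\Gamma_{f_j}$ in the stabilizers of the initial and terminal vertices of $f_j$. Writing $\nu_p$ for the $p$-adic valuation, put
$$h_p(c)=\sum_{j\le r}\nu_p(k_j)-\sum_{j<r}\nu_p(l_j),\qquad m_p=\sup_c h_p(c)\in\{0,1,\dots,\infty\}.$$

By definition, $\mathrm{Ph}(\Lambda)$ is the product of $p^{\nu_p(n)}$ over the primes $p$ satisfying two conditions:

- $\nu_p(n)>h_p(c)$ for all $c$;
- $\sum\nu_p(k_j)=\sum\nu_p(l_j)$ around every cycle of $\Gamma\backslash T$.

The first condition implies the second, since going repeatedly around an unbalanced cycle in the appropriate direction makes $h_p$ unbounded. Hence
$$\mathrm{Ph}(\Lambda)=\prod_{p:\ \nu_p(n)>m_p}p^{\nu_p(n)}.$$

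By induction on $r$, the element $b^t$ fixes every edge of $c$ if and only if $t\,l_1\cdots l_{j-1}/(k_1\cdots k_j)$ is an integer for all $j\le r$. So if $F$ is the edge set of $c$, then $\Gamma_F=\langle b^d\rangle$ with $\nu_p(d)=\max_j h_p(f_1,\dots,f_j)$, and
$$[\Gamma_F:\Lambda\cap\Gamma_F]=n/\gcd(n,d).$$
Every finite set of edges lies on such a path. Therefore
$$\mathrm{ph}(\Lambda)=\prod_{p:\ \nu_p(n)>m_p}p^{\nu_p(n)-m_p}.$$

The two products have the same prime divisors, and their exponents differ by the constants $m_p$, which do not depend on $\Lambda$. So each of $\mathrm{ph}(\Lambda)$ and $\mathrm{Ph}(\Lambda)$ determines the other, and the two partitions coincide.
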